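\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{On the recovery of ellipsoids in Hilbert space from their intrinsic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

\begin{quotation}
An ellipsoid in Hilbert space with square-summable semi-axes is shown to be
determined by its intrinsic volumes. Equivalently, the mean volumes of
Gaussian parallelotopes determine the spectrum of the covariance operator.
This follows from a Lipschitz stability estimate whose constant does not
depend on the dimension. The estimate also gives the optimal H\"older exponent
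for the recovery of the semi-axes in each finite dimension. The proof combines
a one-dimensional integral formula with a maximum principle.
\end{quotation}

\bigskip

\section{Introduction}

Let $a_1\geq a_2\geq\ldots\geq 0$, with $0<\sum a_i^2<\infty$, and let
\[
\cE=\Big\{(a_1t_1,a_2t_2,\ldots):\ \sum t_i^2\leq 1\Big\}\subset\ell^2 .
\]
We call $\cE$ an \emph{ellipsoid}. Its \emph{dimension} $n\leq\infty$ is the
number of non-zero semi-axes $a_i$. The intrinsic volumes $V_k(\cE)$ are the
normalized coefficients of the Steiner formula if $n<\infty$, and their limits
if $n=\infty$ (\cite{chevet76}, \cite{kz16}). Square-summability is the
condition under which they are finite. Up to a constant, $V_k(\cE)$ is the mean
volume of the parallelotope spanned by $k$ independent centered Gaussian
vectors whose covariance has eigenvalues $a_i^2$ (\cite{kz12}).

In 2017, Gusakova and Zaporozhets conjectured that an ellipsoid in
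$\mathbb{R}^n$ is determined by $V_1,\ldots,V_n$. Petrov and Tarasov
\cite{pt20} proved this for $n=3$. Myroshnychenko, Tatarko and Yaskin solved
the analogous problem for dual volumes in \cite{mty20}, and very recently they
proved the conjecture for every finite $n$ in \cite{mty26}.

That theorem leaves two natural questions. Does uniqueness persist in infinite
dimensions, that is, for Gaussian processes? And how accurately do approximate
values of $V_k$ determine the ellipsoid? The first question does not reduce to
the finite-dimensional theorem, because cutting off the small semi-axes changes
every $V_k$. The second cannot be answered by inverting the Jacobian with
respect to the semi-axes, which is singular whenever two of them coincide.

This paper answers both questions. The starting point is the idea that Kargin
\cite{kargin14} used for the largest Lyapunov exponent of Gaussian matrices.
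The transform of a Gaussian quadratic form is explicit, so an average over the
form becomes a single integral in which the covariance enters only through
\[
P_{\cE}(x)=\prod_{i}(1+a_i^2x).
\]
For intrinsic volumes, an integral of this type was found in \cite{gsz22}. We
rewrite it in terms of the Taylor coefficients of $P_{\cE}$. It then makes
sense for functions with non-real zeros, which correspond to no ellipsoid, and
in this larger class it obeys a maximum principle.

For two ellipsoids of the same dimension $n\leq \infty$, put
\[
d(\cE,\cF)=\sup_{k}\left|\log\frac{V_k(\cF)}{V_k(\cE)}\right|,
\]
where $k$ runs over the integers with $1\leq k\leq n$.

\begin{theorem}
\label{theorem_main} Let $\cE$ and $\cF$ be ellipsoids of the same dimension
$n\leq\infty$, and write $P_{\cE}=\sum p_kx^k$ and $P_{\cF}=\sum q_kx^k$. Then,
for every integer $1\leq k\leq n$,
\begin{equation}
\left|\log\frac{q_k}{p_k}\right|\leq 5000\,k\,d(\cE,\cF).
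\label{main_estimate}
\end{equation}
\end{theorem}

We have not tried to optimize the constant. What matters is that it depends
neither on the dimension nor on the ellipsoids. Since $V_k(\cE)>0$ exactly when
$k\leq n$, and the zeros of $P_{\cE}$ are the points $-1/a_i^2$, the answer to
the first question follows at once.

\begin{theorem}
\label{theorem_uniqueness} Two ellipsoids in Hilbert space with the same
intrinsic volumes have the same semi-axes.
\end{theorem}

For $n<\infty$ this is the theorem of \cite{mty26}, and only the case
$n=\infty$ is claimed as new. We do not use that theorem and have not compared
the two proofs.

For the second question, we have the following result.

\begin{theorem}
\label{theorem_axes} Let $\cE$ and $\cF$ have the same dimension $n$, semi-axes
$a_i$ and $b_i$ in decreasing order, and $d(\cE,\cF)\leq\varepsilon$, where
$\varepsilon>0$.

(a) If $n<\infty$ and $\varepsilon\leq 2^{-n}/(10^4n)$, then, with an absolute
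constant $C$,
\[
\max_{i\leq n}\left|\log (b_i/a_i)\right|\leq Cn\,\varepsilon^{1/n}.
\]
For no $n$ can the exponent $1/n$ be increased.

(b) If $n\leq\infty$ and $\varepsilon\leq 10^{-8}$, then
\[
\sup_i|a_i-b_i|\leq \frac{3V_1(\cE)}{\sqrt{\log(1/\varepsilon)}}.
\]
No bound of the form $o\big((\log(1/\varepsilon))^{-3/2}\big)V_1(\cE)$ holds
uniformly in $n$.
\end{theorem}

Thus the problem is H\"older stable in each finite dimension, and
logarithmically stable, but no better, uniformly in the dimension.

Finally, a simple form of the same maximum principle applies to the inverse
problem for the Lyapunov exponents themselves.

\begin{theorem}
\label{theorem_lyapunov} Let $\Sigma$ be a positive definite $n$-by-$n$ matrix,
and let $G$ have independent standard complex Gaussian entries. The Lyapunov
exponents of products of independent copies of $\Sigma^{1/2}G$ determine the
eigenvalues of $\Sigma$.
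\end{theorem}

Section \ref{section_background} recalls the facts about intrinsic volumes that
we need. Section \ref{section_formula} derives the integral formula and
differentiates it. Theorem \ref{theorem_main} is proved in Section
\ref{section_main}, and Theorems \ref{theorem_axes} and \ref{theorem_lyapunov}
in Section \ref{section_recovery}. Section \ref{section_conclusion} lists what
remains open.

\section{Background information about intrinsic volumes}

\label{section_background}

Let $\kappa_k=\pi^{k/2}/\Gamma(k/2+1)$. For a convex body
$K\subset\mathbb{R}^n$ and the unit ball $B$, the intrinsic volumes are defined
by $\mathrm{Vol}(K+tB)=\sum_k\kappa_{n-k}V_k(K)t^{n-k}$. They do not depend on
the ambient dimension. For an infinite-dimensional ellipsoid,
$V_k(\cE)=\lim_N V_k(\cE_N)$, where $\cE_N$ has semi-axes $a_1,\ldots,a_N$.

In the rest of this section $n<\infty$. We write $\sigma_i=a_i^2$,
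$\Sigma=\mathrm{diag}(\sigma_1,\ldots,\sigma_n)$, $P=P_{\cE}=\sum p_kx^k$, and
$V_k=V_k(\cE)$. The $k$-th elementary symmetric function is denoted $e_k$, and
$e_k^{(i)}$ is its value on the numbers $\sigma_j$, $j\neq i$.

Let $h(u)=(u^T\Sigma u)^{1/2}$ be the support function of $\cE$, and let
$\rho(u)$ be the vector of its principal radii of curvature. Integration over
the unit sphere with respect to surface measure gives
\begin{equation}
\int e_k(\rho)=(n-k)\kappa_{n-k}V_k,\qquad
\int h\,e_{k-1}(\rho)=k\kappa_{n-k}V_k,
\label{minkowski}
\end{equation}
for $0\leq k<n$ and $1\leq k\leq n$, respectively (\cite{schneider14}, Section
5.3). The radii are the non-zero eigenvalues of the Hessian of $h$, which is
$M/h$ with $M=\Sigma-\Sigma uu^T\Sigma/h^2$. The formula for a rank-one
perturbation of a determinant gives
$\det(I+yM)=h^{-2}\sum_i\sigma_iu_i^2P(y)/(1+\sigma_iy)$. Hence
\begin{equation}
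e_k(\rho)=h^{-k-2}\sum_i\sigma_iu_i^2e_k^{(i)}.
\label{radii}
\end{equation}

The Aleksandrov--Fenchel inequality says that the sequence
$\kappa_{n-k}V_k/\binom{n}{k}$ is log-concave (\cite{schneider14}, Section
7.3). Newton's inequalities imply that the sequence $k!\,p_k$ is log-concave.

Finally, if $G_k$ is an $n$-by-$k$ matrix with independent standard real
Gaussian entries, then by Theorem 1.1 in \cite{kz12},
\begin{equation}
V_k=\frac{(2\pi)^{k/2}}{k!}\,\mathbb{E}\sqrt{\det(G_k^T\Sigma G_k)}.
\label{gaussian}
\end{equation}
With the logarithm in place of the square root, this average is twice the sum
of the $k$ largest Lyapunov exponents of real Gaussian matrices with covariance
$\Sigma$ (\cite{newman86}, \cite{kargin14}).

\section{The integral formula and its derivatives}

\label{section_formula}

Let $\mathcal{Q}_n$, $1\leq n\leq\infty$, be the class of entire functions
$Q=\sum_{j=0}^nq_jx^j$ in which every $q_j$ is positive. We write $Q\preceq P$
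for coefficientwise inequality. For $Q\in\mathcal{Q}_n$ and an integer
$1\leq k\leq n$, let $T=\sum_{j<k}q_jx^j$ and define
\begin{equation}
w_k(Q)=\frac12\int_0^\infty \frac{TQ'-T'Q}{x^{k/2}Q^{3/2}}\,dx
=\frac12\int_0^\infty\frac{\sum_{i<k\leq j}(j-i)q_iq_jx^{i+j}}{x^{k/2}Q^{3/2}}\,
\frac{dx}{x}.
\label{def_w}
\end{equation}
We also put $w_0(Q)=\sqrt{q_0}$. A change of variable shows that
\begin{equation}
w_k\big(cQ(b\,\cdot)\big)=(cb^k)^{1/2}w_k(Q),\qquad b,c>0.
\label{scaling}
\end{equation}

The integral converges, and it is \emph{continuous} in the following sense: if
$Q_N\to Q$ locally uniformly in $\mathbb{C}$ and all these functions have
degree at least $k$, then $w_k(Q_N)\to w_k(Q)$. Indeed, on a bounded interval
the first integrand is $x^{k/2-1}$ times a uniformly convergent factor. For
$x\geq X\geq1$ we have $T(x)\leq T(1)x^{k-1}$ and $x^k\leq Q/q_k$, so the
integrand is at most
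\[
T(1)\,q_k^{-(k-1)/(2k)}X^{-1/2}\,Q'Q^{-1-1/(2k)}.
\]
The integral over $[X,\infty)$ is therefore $O(X^{-1/2})$, uniformly in $N$.

The next lemma is Theorem 1 of \cite{gsz22} in a different form. We include the
short proof, in which the Gaussian transform is used.

\begin{lemma}
\label{lemma_formula} For every ellipsoid and every integer $0\leq k\leq n$,
we have $V_k(\cE)=\kappa_kw_k(P_{\cE})$.
\end{lemma}

\textbf{Proof:} By continuity we may assume that $n<\infty$. Let $k\geq1$, and
let $\xi$ be a standard Gaussian vector in $\mathbb{R}^n$. If $f$ is
homogeneous of degree $2-k$, its integral over the sphere is
$(2\pi)^{k/2}\kappa_{n-k}\mathbb{E}f(\xi)$. Hence (\ref{minkowski}) and
(\ref{radii}) give
\[
V_k=\frac{(2\pi)^{k/2}}{k}\sum_i\sigma_ie_{k-1}^{(i)}\,
\mathbb{E}\big[\xi_i^2h(\xi)^{-k}\big].
\]
Now use
\[
h^{-k}=\frac{1}{2^{k/2}\Gamma(k/2)}\int_0^\infty x^{k/2-1}e^{-xh^2/2}dx,\qquad
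\mathbb{E}\big[\xi_i^2e^{-xh(\xi)^2/2}\big]=\frac{P(x)^{-1/2}}{1+\sigma_ix}.
\]
We obtain
\[
V_k=\frac{\kappa_k}{2}\int_0^\infty x^{k/2-1}P^{-1/2}
\sum_i\frac{\sigma_ie_{k-1}^{(i)}}{1+\sigma_ix}\,dx .
\]
For $T=\sum_{j<k}p_jx^j$, the relation $p_j=e_j^{(i)}+\sigma_ie_{j-1}^{(i)}$
shows that
\[
\frac{T}{1+\sigma_ix}=\sum_{j<k-1}e_j^{(i)}x^j
+\frac{e_{k-1}^{(i)}x^{k-1}}{1+\sigma_ix}.
\]
Multiply by $\sigma_i$, sum over $i$, and use
$\sum_i\sigma_ie_j^{(i)}=(j+1)p_{j+1}$. This identifies the sum under the
integral as $x^{1-k}(TP'/P-T')$, which gives (\ref{def_w}). \hfill $\square$

\medskip

Now let $Q\in\mathcal{Q}_N$ with $N<\infty$, and define
\[
A_k=\sum_{j<k}(k-j)q_jx^j,\qquad B_k=\sum_{j>k}(j-k)q_jx^j,\qquad
Q^*(x)=x^NQ(1/x).
\]

\begin{lemma}
\label{lemma_derivatives} We have $w_N(Q)=\sqrt{q_N}$ and
$w_k(Q)=w_{N-k}(Q^*)$ for $0\leq k\leq N$. Moreover,
\begin{align}
\frac{\partial w_k}{\partial q_l}&=\frac14\int_0^\infty
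x^{l-k/2}Q^{-3/2}A_k\,\frac{dx}{x} &&\text{if } l\geq k \text{ and } l>0,
\label{derivative_A}\\
\frac{\partial w_k}{\partial q_l}&=\frac14\int_0^\infty
x^{l-k/2}Q^{-3/2}B_k\,\frac{dx}{x} &&\text{if } l\leq k \text{ and } l<N.
\label{derivative_B}
\end{align}
In particular, $w_k$ is non-decreasing in every coefficient.
\end{lemma}

\textbf{Proof:} Note that
\begin{equation}
x^{k/2-1}(kQ-xQ')Q^{-3/2}=2\big(x^{k/2}Q^{-1/2}\big)'.
\label{exact}
\end{equation}
For $k=N$, the sum in (\ref{def_w}) is $q_Nx^N(NQ-xQ')$, so (\ref{exact}) gives
$w_N=\sqrt{q_N}$. This also proves the symmetry for $k=0$ and $k=N$.

For $0<k<N$, the substitution $x\to1/x$ turns $w_{N-k}(Q^*)$ into the second
integral in (\ref{def_w}), with the sum taken over $i\leq k<j$. The two sums
differ by $q_kx^k(xQ'-kQ)$, which contributes zero by (\ref{exact}). (For
ellipsoids this symmetry is the duality relation in \cite{kz16}, Proposition
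4.8.)

Formula (\ref{derivative_A}) is trivial for $k=0$. For $1\leq k\leq l$, the
polynomial $T$ does not involve $q_l$, and
\[
2w_k=-\int_0^\infty x^{-k/2}\big[2T\,(Q^{-1/2})'+T'Q^{-1/2}\big]dx .
\]
The integrand and its derivative in $q_l$ are $O(x^{k/2-1})$ at zero and
$O(x^{-2})$ at infinity, locally uniformly in the coefficients. We may therefore
differentiate under the integral. With $\varphi=x^lQ^{-3/2}$, this gives
\[
2\frac{\partial w_k}{\partial q_l}
=\int_0^\infty x^{-k/2}\Big(T\varphi'+\frac12T'\varphi\Big)dx
=\frac12\int_0^\infty x^{-k/2}\varphi\,(kT-xT')\,\frac{dx}{x}.
\]
There are no boundary terms, since $x^{-k/2}T\varphi$ vanishes at $0$ and
$\infty$. As $kT-xT'=A_k$, this is (\ref{derivative_A}). Formula
(\ref{derivative_B}) is (\ref{derivative_A}) for $Q^*$, after the substitution
$x\to1/x$. \hfill $\square$

\section{Proof of the main estimate}

\label{section_main}

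\subsection{Inequalities for ellipsoids}

The following lemma, together with Newton's inequalities, contains all the
geometric information that the maximum principle needs.

\begin{lemma}
\label{lemma_geometry} Let $P=P_{\cE}$ and $w_k=w_k(P)$. For $1\leq k<n$,
\begin{equation}
w_{k-1}w_{k+1}\leq w_k^2,\qquad
\frac{p_{k-1}}{p_k}\leq\frac{w_k^2}{w_{k+1}^2},\qquad
\frac{p_{k+1}}{p_k}\leq\frac{w_k^2}{w_{k-1}^2}.
\label{three}
\end{equation}
For every integer $1\leq k\leq n$,
\begin{equation}
p_k\leq w_k^2\leq 2k\,p_k .
\label{crude}
\end{equation}
\end{lemma}

\textbf{Proof:} By continuity we may assume that $n<\infty$. We have
\[
w_k=\frac{\kappa_{n-k}V_k}{\binom nk}\cdot
\frac{n!}{k!\,\kappa_k\,(n-k)!\,\kappa_{n-k}},
\]
and the sequence $k!\,\kappa_k=2^k\pi^{(k-1)/2}\Gamma(\frac{k+1}{2})$ is
log-convex. So the first inequality in (\ref{three}) follows from the
Aleksandrov--Fenchel inequality.

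For the second, Newton's inequalities give
\[
p_ke_{k-1}^{(i)}-p_{k-1}e_k^{(i)}
=\sigma_i\big[(e_{k-1}^{(i)})^2-e_{k-2}^{(i)}e_k^{(i)}\big]\geq0 .
\]
By (\ref{radii}), this implies $h\,e_k(\rho)\leq(p_k/p_{k-1})e_{k-1}(\rho)$.
The Cauchy--Schwarz inequality then gives
\[
\Big(\int h\,e_k(\rho)\Big)^2\leq\int e_k(\rho)\int h^2e_k(\rho)
\leq\frac{p_k}{p_{k-1}}\int e_k(\rho)\int h\,e_{k-1}(\rho).
\]
Substitute (\ref{minkowski}) and use $(k+1)\kappa_{k+1}=2\pi\kappa_{k-1}$. The
result is
\[
\frac{w_{k+1}^2}{w_k^2}\leq\frac{p_k}{p_{k-1}}\cdot
\frac{\gamma_k\gamma_{n-k}}{4\pi^2},\qquad
\gamma_m:=\frac{m\kappa_m^2}{\kappa_{m-1}^2}
=\pi m\,\frac{\Gamma(\frac{m+1}2)^2}{\Gamma(\frac m2+1)^2}.
\]
Since $\Gamma(\frac{m+1}2)^2\leq\Gamma(\frac m2)\Gamma(\frac m2+1)$, we have
$\gamma_m\leq2\pi$, and the second inequality follows.

The third inequality is the second one, with index $n-k$, for the ellipsoid
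with semi-axes $1/a_i$. The polynomial of this ellipsoid is $P^*/p_n$, so
Lemma \ref{lemma_derivatives} and (\ref{scaling}) apply.

It remains to prove (\ref{crude}). For $S\subset\{1,\ldots,n\}$ with $|S|=k$,
let $D_S$ be the corresponding minor of $G_k$, and let
$\sigma_S=\prod_{i\in S}\sigma_i$. By (\ref{gaussian}) and the Cauchy--Binet
formula,
\[
w_k=\frac{\mathbb{E}\big(\sum_S\sigma_SD_S^2\big)^{1/2}}{\mathbb{E}|D|},
\]
where $D$ is a $k$-by-$k$ standard Gaussian determinant. (The constant is
identified by taking $n=k$ and $\Sigma=I$.) Convexity of the Euclidean norm
gives $w_k^2\geq p_k$. Concavity of the square root gives
$w_k^2\leq k!\,p_k/(\mathbb{E}|D|)^2$. Finally, $\mathbb{E}|D|=m_1\cdots m_k$,
where $m_j=\mathbb{E}\chi_j$ is increasing and $m_jm_{j+1}=j$. Hence
$(\mathbb{E}|D|)^2=m_1m_k(k-1)!\geq(2/\pi)(k-1)!$. \hfill $\square$

\subsection{A maximum principle}

We begin with an elementary estimate. For an integer $m\geq2$, put
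$\theta_i=\prod_{j=0}^{i-1}\frac{m}{m+j}\leq1$.

\begin{lemma}
\label{lemma_scalar} Let $u>0$, and let $y_1,y_2,\ldots$ be a finite sequence
with $0\leq y_i\leq\theta_iu^{2i}$. Then
\[
\sum_i iy_i\leq310\,m\,H,\qquad\text{where}\quad
H=u+\sum_iy_i\Big[(i+1)u+\frac{i-1}{u}-2i\Big].
\]
\end{lemma}

\textbf{Proof:} The bracket equals $\big[i(1-u)^2-(1-u^2)\big]/u$. If $u\geq1$,
it follows that
\begin{equation}
H\geq u+\frac{(u-1)^2}{u}\sum_i iy_i .
\label{large_u}
\end{equation}
If $u<1$, put $z=2u/(1+u)$. By Bernoulli's inequality, the bracket is
\[
-\frac{1-u^2}{u}\big[1-i(1-z)\big]\geq-\frac{1-u^2}{u}\,z^i .
\]
Since $y_i\leq u^{2i}$, we get
\[
H\geq u-\frac{1-u^2}{u}\cdot\frac{u^2z}{1-u^2z}=\frac{u}{1+2u+2u^2}.
\]
Thus $H\geq u/5$ for every $u>0$.

Let $\lambda=1+m^{-1/2}$. If $u^2\geq\lambda$, then
$(u-1)^2/u\geq1/(7m)$, and the lemma follows from (\ref{large_u}).

If $u^2\leq\lambda$, then $\sum iy_i\leq uS\leq 5SH$, where
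$S=\sum_{i\geq1}it_i$ and $t_i=\lambda^i\theta_i$. It suffices to show that
$S\leq62m$. We have $t_0=1$ and $(m+i)t_{i+1}=(m+\sqrt m)t_i$. In particular,
$S$ is finite and $t_i\leq\lambda^{\sqrt m+1}<5$. Summing the recursion gives
\[
S=(\sqrt m+1)\sum_{i\geq1}t_i+m+\sqrt m .
\]
With $L=2(\sqrt m+1)$, we have $\sum_{i\geq1}t_i\leq5L+S/L$. Therefore
\[
S\leq20(\sqrt m+1)^2+2(m+\sqrt m)\leq62m .
\]
This completes the proof. \hfill $\square$

\medskip

The next proposition is the central step. It compares two functions whose
coefficient sequences touch at the index $k$.

\begin{proposition}
\label{prop_contact} Let $P$ be a positive multiple of $P_{\cE}$, where $\cE$
has dimension $n\leq\infty$. Let $Q\in\mathcal{Q}_n$ satisfy $Q\preceq P$, and
suppose that $q_k=p_k$ for some $1\leq k<n$. Put $r_j=w_j(Q)/w_j(P)$ and
$K=310(k+1)$. Then
\begin{equation}
r_k+K\,(2r_k-r_{k-1}-r_{k+1})\geq1 .
\label{contact}
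\end{equation}
\end{proposition}

\textbf{Proof:} Write $w_j=w_j(P)$. These numbers stay fixed throughout the
proof. They satisfy (\ref{three}), which is unchanged when $P$ is multiplied by
a constant. Denote the left-hand side of (\ref{contact}) by $\Phi(Q)$, so that
$\Phi(P)=1$.

Fix a finite $N$ with $k<N\leq n$. We claim that on the convex set
\[
\{Q\in\mathcal{Q}_N:\ Q\preceq P,\ q_k=p_k\}
\]
we have $\partial\Phi/\partial q_l\leq0$ for every $l\neq k$. For $x>0$, put
\[
u=\frac{w_k}{\sqrt x\,w_{k+1}},\qquad v=\frac{\sqrt x\,w_k}{w_{k-1}} .
\]
By (\ref{three}),
\begin{equation}
uv\geq1,\qquad\frac{p_{k-1}}{p_kx}\leq u^2,\qquad\frac{p_{k+1}x}{p_k}\leq v^2 .
\label{uv}
\end{equation}
We will use Lemma \ref{lemma_scalar} with $m=k+1$.

Suppose first that $l>k$. Formula (\ref{derivative_A}) applies to all three
indices $k-1$, $k$, $k+1$, and gives
\[
\frac{\partial\Phi}{\partial q_l}=\frac{1}{4w_k}\int_0^\infty
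\frac{x^{l-k/2}}{Q^{3/2}}\Big[A_k-K\big(uA_{k+1}+vA_{k-1}-2A_k\big)\Big]\frac{dx}{x}.
\]
Let $y_i=q_{k-i}x^{-i}/p_k$ for $1\leq i\leq k$. Log-concavity of $j!\,p_j$
gives
\[
\frac{p_{k-j-1}}{p_{k-j}}\leq\frac{k-j}{k}\cdot\frac{p_{k-1}}{p_k}
\leq\frac{m}{m+j}\cdot\frac{p_{k-1}}{p_k},\qquad 0\leq j<k.
\]
Together with $Q\preceq P$ and (\ref{uv}), this shows that
$y_i\leq\theta_iu^{2i}$. Since $q_k=p_k$ and $v\geq1/u$, we have
\[
A_k=p_kx^k\sum_iiy_i,\qquad uA_{k+1}+vA_{k-1}-2A_k\geq p_kx^kH .
\]
By Lemma \ref{lemma_scalar}, the integrand is non-positive for every $x$.

Suppose now that $l<k$. By (\ref{derivative_B}), the same formula for
$\partial\Phi/\partial q_l$ holds with the bracket
\[
B_k-K\big(vB_{k-1}+uB_{k+1}-2B_k\big).
\]
Let $y_i=q_{k+i}x^i/p_k$ for $1\leq i\leq N-k$. This time we use
\[
\frac{p_{k+j+1}}{p_{k+j}}\leq\frac{m}{m+j}\cdot\frac{p_{k+1}}{p_k},
\]
which gives $y_i\leq\theta_iv^{2i}$. As $u\geq1/v$, Lemma \ref{lemma_scalar},
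applied with $v$ in place of $u$, shows that the bracket is non-positive. This
proves the claim.

Let $Q^{(N)}$ and $P^{(N)}$ be the Taylor polynomials of degree $N$ of the
given functions. Integrating the claim along the segment between them gives
$\Phi(Q^{(N)})\geq\Phi(P^{(N)})$. If $n<\infty$, take $N=n$. Otherwise, let
$N\to\infty$ and use the continuity of $w_j$. \hfill $\square$

\medskip

\textbf{Proof of Theorem \ref{theorem_main}:} Assume that
$\varepsilon=d(\cE,\cF)$ is finite, and put
\[
\delta_j=\log\frac{q_j}{p_j},\qquad\eta_j=\log\frac{V_j(\cF)}{V_j(\cE)} .
\]
Then $\delta_0=\eta_0=0$ and $|\eta_j|\leq\varepsilon$. By symmetry, it is
enough to prove that $\delta_j\leq5000j\varepsilon$. Suppose that this fails,
so that $\delta_j>cj$ for some $j\geq1$ and some $c>5000\varepsilon$.

By (\ref{crude}), $\delta_j\leq2\varepsilon+\log(2j)$ for all $j\geq 1$. Hence
the sequence $\delta_j-cj$ attains its positive maximum at some index $k$, even
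if $n=\infty$. Clearly $k\neq0$. If $n<\infty$, then $\delta_n=2\eta_n$ by
Lemma \ref{lemma_derivatives}, so $k\neq n$. The function
\[
P(x)=e^{\delta_k-ck}P_{\cE}(e^cx)
\]
is a multiple of the function associated with a dilate of $\cE$. It satisfies
$P_{\cF}\preceq P$, with equality of the $k$-th coefficients. We may therefore
apply Proposition \ref{prop_contact} with $Q=P_{\cF}$. By Lemma
\ref{lemma_formula} and (\ref{scaling}),
\[
\log r_j=\eta_j-\frac12\big(\delta_k+c(j-k)\big).
\]
Let $\omega=2\eta_k-\eta_{k-1}-\eta_{k+1}\leq4\varepsilon$. Then
\[
r_{k-1}+r_{k+1}\geq2\sqrt{r_{k-1}r_{k+1}}=2r_ke^{-\omega/2}\geq r_k(2-\omega).
\]
Now (\ref{contact}) gives $1\leq r_k(1+K\omega)\leq r_ke^{K\omega}$. Taking
logarithms, we find that
\[
\delta_k\leq2\eta_k+2K\omega\leq2\varepsilon+2480(k+1)\varepsilon
\leq5000k\varepsilon<ck .
\]
This contradicts the choice of $k$. \hfill $\square$

\section{Recovery of the semi-axes and of the covariance}

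\label{section_recovery}

\subsection{Upper bounds in Theorem \ref{theorem_axes}}

We pass from coefficients to zeros by a perturbation argument of the classical
type (compare \cite{ostrowski66}). Let $P=P_{\cE}$, $Q=P_{\cF}$,
$\sigma_i=a_i^2$, $\tau_i=b_i^2$, and $c=5000\varepsilon$. On the circle
$|z|=r$, Theorem \ref{theorem_main} gives $|Q(z)-P(z)|\leq P(e^cr)-P(r)$, while
$|P(z)|\geq\prod_j|1-\sigma_jr|$.

Fix an index $i$ with $\sigma_i\neq\tau_i$. If $1/r$ lies strictly between
$\sigma_i$ and $\tau_i$, then $P$ and $Q$ have different numbers of zeros inthe disc $|z|<r$. By Rouch\'e's theorem, for every such $r$,
\begin{equation}
\prod_j|1-\sigma_jr|\leq P(e^cr)-P(r).
\label{rouche}
\end{equation}

For part (a), the right-hand side is at most $(e^{cn}-1)P(r)$, and
$e^{cn}-1\leq10^4n\varepsilon$. Thus
\[
\prod_{j\leq n}\tanh\frac{|\log(\sigma_jr)|}{2}\leq10^4n\varepsilon\leq2^{-n}.
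\]
The admissible values of $\log r$ fill an interval of length
$D=|\log(\sigma_i/\tau_i)|$. One of them is at distance at least $D/(4n)$ from
all $n$ points $-\log\sigma_j$. Hence
$\tanh(D/8n)\leq(10^4n\varepsilon)^{1/n}\leq1/2$, which gives
$D\leq Cn\varepsilon^{1/n}$.

For part (b), rescale both ellipsoids so that $p_1=\sum\sigma_j=1$. Then
$V_1(\cE)\geq2$ by (\ref{crude}), and $P'(x)\leq e^x$ for $x\geq0$. Let
$D=|\sigma_i-\tau_i|$, and let $I$ be the upper half of the open interval
between $\sigma_i$ and $\tau_i$. It has length $D/2$, and $s\geq D/2$ for
$s\in I$. With $r=1/s$, the right-hand side of (\ref{rouche}) is at most
\[
(e^c-1)\,r\,e^{2r}\leq2c\,e^{3r}\leq2c\,e^{6/D}.
\]

To bound the left-hand side, let $g_j(s)=\max(0,-\log|1-\sigma_j/s|)$. If
$\sigma_j\leq D/4$, then $g_j\leq4\sigma_j/D$ on $I$. If $\sigma_j>D/4$, we use
$g_j(s)\leq\log(1+\sigma_j/|s-\sigma_j|)$. The mean of $g_j$ over $I$ is then
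at most
\[
\frac4D\int_0^{D/4}\log\Big(1+\frac{\sigma_j}{t}\Big)dt
\leq\log\Big(1+\frac{4\sigma_j}{D}\Big)+1\leq\frac{8\sigma_j}{D}.
\]
So $\sum_jg_j(s)\leq8/D$ for some $s\in I$, and (\ref{rouche}) gives
$1\leq2c\,e^{14/D}$. For $\varepsilon\leq10^{-8}$, this implies
$D\leq28/\log(1/\varepsilon)$. Since $|a_i-b_i|\leq\sqrt D$, the bound in (b)
follows. \hfill $\square$

\subsection{Lower bounds in Theorem \ref{theorem_axes}}

Let $0<t\leq1/4$, and consider the $n$-dimensional ellipsoids whose squared
semi-axes are
\[
1+t\cos\frac{2j\pi}{n}\qquad\text{and}\qquad
1+t\cos\frac{(2j+1)\pi}{n},\qquad 0\leq j<n .
\]
The cosines are the roots of $T_n=1$ and $T_n=-1$, where $T_n$ is the Chebyshev
polynomial. Therefore $p_k=q_k$ for $k<n$, and $|p_n-q_n|=4(t/2)^n$. Since
$p_n,q_n\geq(3/4)^n$, the monotonicity in Lemma \ref{lemma_derivatives} and
(\ref{scaling}) give
\[
d(\cE,\cF)\leq\frac12\left|\log\frac{q_n}{p_n}\right|\leq2\,(2t/3)^n .
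\]
On the other hand, the $i$-th largest cosines in the two lists are
$\cos((i-1)\pi/n)$ and $\cos(i\pi/n)$, in some order. Their distances add up to
$2$, so
\[
\max_i|a_i-b_i|\geq\frac{t}{2n}.
\]
Fixing $n$ and letting $t\to0$ shows that the exponent in (a) is optimal. For
(b), take $t=1/4$, $\varepsilon=2\cdot6^{-n}$ and $n\to\infty$. Then
$\log(1/\varepsilon)$ has order $n$, while $V_1(\cE)\leq2\sqrt{2n}$ by
(\ref{crude}). So $\max_i|a_i-b_i|/V_1(\cE)$ has order at least $n^{-3/2}$.
\hfill $\square$

\subsection{Lyapunov exponents}

In order to prove Theorem \ref{theorem_lyapunov}, let
$\mu_1\geq\ldots\geq\mu_n$ be the exponents, let $\sigma_i$ be the eigenvalues
of $\Sigma$, and put $P(x)=\prod(1+\sigma_ix)=\sum p_jx^j$. For distinct
$\sigma_i$, Forrester's formula \cite{forrester13} can be stated as
$2\mu_k=\Psi(k)+D_k$. Here $\Psi$ is the digamma function, and $D_k$ is the
coefficient of $z^{n-k}$ in the polynomial of degree less than $n$ that agrees
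with $z^{n-k}\log z$ at the points $\sigma_i$.

Write $\log z=\int_0^\infty\big(\frac1{1+t}-\frac1{z+t}\big)dt$ and
$\pi(z)=\prod(z-\sigma_i)$. Up to a polynomial of degree less than $n-k$, the
function $z^{n-k}/(z+t)$ equals $(-t)^{n-k}/(z+t)$. The interpolating
polynomial of $1/(z+t)$ is $\big(1-\pi(z)/\pi(-t)\big)/(z+t)$. Extracting the
coefficient, we find that
\[
D_k=\int_0^\infty\Big[\frac1{1+t}-\frac{\sum_{j<k}p_jt^{-j}}{t\,P(1/t)}\Big]dt .
\]
Hence, for $1\leq k<n$,
\begin{equation}
2(\mu_k-\mu_{k+1})+\frac1k=\int_0^\infty\frac{p_kx^k}{P(x)}\,\frac{dx}{x}.
\label{gaps}
\end{equation}
By continuity, this holds for all $\Sigma$.

Suppose that a second covariance matrix, with polynomial $Q\neq P$, has the
same exponents. The sum of the exponents determines the determinant, so
$q_n=p_n$. Also $q_0=p_0$. After exchanging $P$ and $Q$ if necessary, the ratio
$q_j/p_j$ has a maximum $\lambda>1$ at some index $0<k<n$. Then $Q<\lambda P$
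on $(0,\infty)$, so $q_kx^k/Q>p_kx^k/P$ there. This contradicts (\ref{gaps}).
\hfill $\square$

\section{Conclusion}

\label{section_conclusion}

The intrinsic volumes of an ellipsoid control the elementary symmetric
functions of its squared semi-axes, with constants that do not depend on the
dimension. This extends the solution of the Gusakova--Zaporozhets problem to
Hilbert space and makes it quantitative.

Two questions are not settled here. First, Theorem \ref{theorem_axes}(b) places
the best dimension-free power of $1/\log(1/\varepsilon)$ between $1/2$ and
$3/2$, and we have not determined it. Second, we do not know whether Theorem
\ref{theorem_lyapunov} holds for real Gaussian matrices. By (\ref{gaussian}),
Theorem \ref{theorem_main} recovers the spectrum of $\Sigma$ from the growth
rates of the \emph{mean} volumes under real products. The Lyapunov exponents
require the mean \emph{logarithms} of these volumes, and for them we have no
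analogue of Proposition \ref{prop_contact}.

\bigskip

\end{document}
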